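\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\pt}{\mathrm{pent}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rot}{Rot}

\begin{document}
\title[Brunnian filtrations and the double shuffle Lie algebra]{Brunnian filtrations and the inclusions between the Grothendieck--Teichm\"uller, double shuffle and Kashiwara--Vergne Lie algebras}
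\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ren \cite{Ren1} placed the double shuffle and Kashiwara--Vergne relations at the first level of two towers, obtained by reducing the pentagon equation modulo the lower central series of Brunnian Lie algebras. He deduced an embedding into $\krv_2^{\sym}$ of the subalgebra of $\dmr_0$ defined by a specialness condition. We prove that the solutions form Lie algebras at every level, and that each generalized double shuffle Lie algebra embeds into the symmetric Kashiwara--Vergne Lie algebra of the same level. No specialness condition is assumed.

We also prove an asymptotic converse to Furusho's theorem that the pentagon equation implies the double shuffle relations. In weight $n$, and modulo terms of depth greater than a fixed $r$, the pentagon equation holds on a subspace of $\dmr_0$ of codimension $O(n^{r-3})$, and the relative dimension of this subspace tends to $1$.
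\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A pure braid is called Brunnian if the removal of any one strand makes it trivial. The failure of the pentagon equation is measured by such a braid. Ren \cite{Ren1} used this fact to compare the double shuffle and Kashiwara--Vergne relations: each of them says that the pentagon defect vanishes in a quotient of a Brunnian Lie algebra. In this paper we study all the lower central quotients. Our starting point is that the defect is one component of a special derivation on three letters, and that it can be recovered from this derivation in two different ways.

We first fix the notation. Let $\K$ be a field of characteristic zero. All equations below are homogeneous in the weight, so we work with polynomials; the results pass to the completions. A subscript $n$ on a space of solutions denotes its part of weight $n$. Let $\mathfrak t_4$ be the infinitesimal pure braid Lie algebra on four strands and let $\pr_i$ delete the $i$-th strand. The Brunnian Lie algebras of the disk with zero, one and two punctures are
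\[
 B=\bigcap_{i=1}^4\ker\pr_i\ \subset\ I=\bigcap_{i=2}^4\ker\pr_i\ \subset\ J=\bigcap_{i=3}^4\ker\pr_i .
\]
Let $L=\mathbb L(x,y)$ be the free Lie algebra and put $z=-x-y$. The Ihara bracket on $L$ is
\[
 \{\alpha,\beta\}=[\alpha,\beta]+D_\alpha\beta-D_\beta\alpha,\qquad D_\alpha(x)=0,\quad D_\alpha(y)=[y,\alpha].
\]
The pentagon defect of $\varphi\in L^{\ge3}$ is
\[
 \pt(\varphi)=g^{2,3,4}-g^{12,3,4}+g^{1,23,4}-g^{1,2,34}+g^{1,2,3}\in B,\qquad g=\varphi(t_{12},t_{23}),
\]
and the kernel of $\pt$ is $\grt_1$ \cite{Drinfeld,Furusho10}. Write $\Gamma_\bullet$ for the lower central series. For $k\ge1$ we denote by
\[
 \grt^{(k)}\subset\dmr^{(k)}\subset\krv^{(k)}
\]
the spaces of those $\varphi\in L^{\ge3}$ whose defect lies in $\Gamma_{k+1}B$, $\Gamma_{k+1}I$ and $\Gamma_{k+1}J$, respectively. They are the kernels of the maps $\pt^k$, $\pt^k_{dmr}$ and $\pt^k_{krv}$ of \cite{Ren1}, where they are treated as vector spaces. Each of the three towers has intersection $\grt_1$. Finally, put
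\[
 \mathrm{sd}(\varphi)=\bigl(\varphi(z,x),\varphi(z,y)\bigr),\qquad
 L^{\sym}=\{\varphi\in L^{\ge3}:[x,\varphi(z,x)]+[y,\varphi(z,y)]=0\}.
\]

Racinet \cite{Racinet} proved that the double shuffle relations define a Lie algebra $\dmr_0$. Furusho \cite{Furusho11} proved that it contains $\grt_1$, and Alekseev and Torossian \cite{AT} embedded $\grt_1$ into the Kashiwara--Vergne Lie algebra $\krv_2$. An embedding of $\dmr_0$ into $\krv_2$ is constructed in \cite{Schneps12,Schneps25,EF}. Building on \cite{AHNRS,HR}, Ren proved that
\begin{equation}\label{eq:ren}
 \dmr^{(1)}=\dmr_0
\end{equation}
\cite[Theorem 1.2(1)]{Ren1}. Together with a theorem of Kuno \cite{Kuno}, this gave his main result: $\mathrm{sd}$ embeds $\dmr_0\cap L^{\sym}$ into $\krv_2^{\sym}$. He later embedded all of $\dmr_0$ into $\krv_2^{\sym}$ by a different map \cite{Ren2}. Kawamura and Maesaka \cite{KM} then identified the Kashiwara--Vergne equations with the double shuffle relations in which one stuffle factor has depth one.

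These results on $\dmr_0$ and $\krv_2$ concern the level $k=1$. Our first theorem treats every level. Put $\varphi^*(x,y)=-\varphi(y,x)$.

\begin{Th}[Theorems~\ref{th:levelone} and~\ref{th:levels}]\label{th:intro1}
Let $k\ge1$.
\begin{enumerate}
\item The spaces $\grt^{(k)}$, $\dmr^{(k)}$ and $\krv^{(k)}$ are Lie algebras for the Ihara bracket.
\item The restriction of $\mathrm{sd}$ to $\krv^{(k)}\cap L^{\sym}$ extends to an injective Lie algebra homomorphism $\krv^{(k)}\to\krv_2$. For $k=1$ its image is $(\krv_2)_{\ge3}$.
\item The map $\varphi\mapsto\varphi^*$ is an injective Lie algebra homomorphism
\[
 \dmr^{(k)}\lhook\joinrel\longrightarrow\krv^{(k)}\cap L^{\sym}.
\]
\item Every $\varphi\in\grt^{(k)}$ belongs to $L^{\sym}$ and satisfies
\[
 \varphi(x,y)+\varphi(y,x)=0,\qquad \varphi(x,y)+\varphi(y,z)+\varphi(z,x)=0 .
\]
\end{enumerate}
\end{Th}

For $k=1$, part (1) contains Racinet's theorem, part (2) is a variant of the theorem of \cite{KM}, and part (3) is the embedding of \cite{Ren2}. Part (4) shows that Furusho's implication from the pentagon to the hexagon equations \cite{Furusho10} needs the pentagon only modulo $[B,B]$. Another tower of subalgebras of $\krv_2$ is defined with graph complexes in \cite{Felder}, and its symmetries are studied in \cite{Baba}; we do not compare it with ours.

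Our second theorem goes in the opposite direction, from the double shuffle relations to the pentagon equation. The \emph{depth} of a word in $x,y$ is its degree in $y$. The defect belongs to the free Lie algebra $\ker\pr_4=\mathbb L(t_{14},t_{24},t_{34})$, where depth means total degree in $t_{24}$ and $t_{34}$. The map $\pt$ does not lower depth. Let $\mathcal D_{n,r}$ be the space $(\dmr_0)_n$ taken modulo terms of depth greater than $r$. Let $\mathcal E_{n,r}\subset\mathcal D_{n,r}$ be the subspace on which the pentagon equation holds modulo terms of depth greater than $r$.

\begin{Th}[Theorem~\ref{th:converse} and Corollary~\ref{cor:density}]\label{th:intro2}
We have $\mathcal E_{n,r}=\mathcal D_{n,r}$ for $r\le4$ and all $n$. For every fixed $r$,
\[
 \dim\mathcal D_{n,r}-\dim\mathcal E_{n,r}=O(n^{r-3}),\qquad
 \lim_{n\to\infty}\frac{\dim\mathcal E_{n,r}}{\dim\mathcal D_{n,r}}=1\quad(r\ge2).
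\]
More generally, the pentagon equation modulo depth greater than $r$ imposes $O(n^{r-k-2})$ independent conditions on $\dmr^{(k)}_n$, and none if $r\le2k+2$.
\end{Th}

For comparison, $\dim\mathcal D_{n,r}$ has order $n^{r-1}$ when $n\equiv r\pmod2$. The linearized double shuffle equations are understood in depth at most three, see \cite{Goncharov,Brown}. We know of no earlier implication of the above kind in arbitrary depth. The proof shows that the leading term of the defect is fixed by all inner automorphisms of a free group (Proposition~\ref{prop:inner}).

One expects all three towers to be constant and equal to $\grt_1$, whose freeness was recently proved \cite{OpenAI,Willwacher}. We do not prove these equalities. In particular, the inclusion $\dmr_0\subset L^{\sym}$ remains open, and Theorem~\ref{th:intro2} does not assert that the elements of $\mathcal E_{n,r}$ extend to elements of $\grt_1$.

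Section~\ref{sec:sder} collects facts about special derivations, and Section~\ref{sec:one} treats the first level. In Section~\ref{sec:levels} we lift the defect to a special derivation and prove Theorem~\ref{th:intro1}. Section~\ref{sec:converse} contains the proof of Theorem~\ref{th:intro2}.

\section{Braid Lie algebras and special derivations}\label{sec:sder}

The material of this section is known, see \cite{Drinfeld,AT,Schneps12,Ren2}, and \cite{Reutenauer} for free Lie algebras. We include the short proofs to fix the signs.

\subsection{Free Lie algebras}
Let $L_n\subset A_n$ be the free Lie algebra and the free associative algebra on $x_1,\dots,x_n$, and let $S$ be the antipode of $A_n$. The ideal $(x_i)$ of $L_n$ consists of the Lie polynomials all of whose words contain $x_i$. We identify $L=L_2$, $x=x_1$, $y=x_2$, and put $A=A_2$. For $f\in A$ without constant term we write
\[
 f=x\,d^R_xf+y\,d^R_yf=(d^L_xf)\,x+(d^L_yf)\,y .
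\]
By Lazard elimination, the ideal $(y)$ is free on the elements $y_j=\ad_x^jy$, $j\ge0$, and
\begin{equation}\label{eq:basis}
 y_{j_1}\cdots y_{j_r}\,x^p\qquad(r,p,j_1,\dots,j_r\ge0)
\end{equation}
is a basis of $A$. We encode $y_{j_1}\cdots y_{j_r}$ by the commutative monomial $\xi_1^{j_1}\cdots\xi_r^{j_r}$. Then $\ad_x$ becomes multiplication by $\xi_1+\dots+\xi_r$.

\begin{Lemma}\label{lem:criterion}
Let $w\in L^{\ge2}$. If no word of $w$ both begins and ends with $y$, then $w\in[x,L]$.
\end{Lemma}

\begin{proof}
We may assume that $w$ is homogeneous of depth $r$, with polynomial $f(\xi_1,\dots,\xi_r)$. Replacing each word $x^{j_0}yx^{j_1}\cdots yx^{j_r}$ by $s_0^{j_0}\cdots s_r^{j_r}$ turns $w$ into $f(s_0-s_1,\dots,s_{r-1}-s_r)$. This vanishes for $s_0=s_r=0$, so $f$ is divisible by $\xi_1+\dots+\xi_r$. Hence $w=[x,a]$ for a polynomial $a$ in the $y_j$. On polynomials of degree $r$ in the $y_j$, the map $\ad_x$ is injective and commutes with the Dynkin projector onto Lie polynomials. Thus $a\in L$.
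\end{proof}

\subsection{Special derivations}
Let $\sder_n$ be the space of tuples $u=(u_1,\dots,u_n)\in L_n^n$ with $\sum_i[x_i,u_i]=0$. The weight of $u$ is that of its components. The tuple $u$ acts on $L_n$ by the derivation $x_i\mapsto[x_i,u_i]$, and $\sder_n$ is a Lie algebra with bracket
\begin{equation}\label{eq:bracket}
 \{u,v\}_i=u(v_i)-v(u_i)+[u_i,v_i].
\end{equation}
The polynomial
\[
 N(u)=\sum_ix_iu_i=\sum_iu_ix_i
\]
is invariant under cyclic rotation of words. In particular, a word of $N(u)$ that contains $x_i$ is a rotation of a word of $x_iu_i$.

Given disjoint, possibly empty, subsets $S_1,\dots,S_n$ of $\{1,\dots,n'\}$, put $x_{S_i}=\sum_{j\in S_i}x_j$. The cabling $u^{S_1,\dots,S_n}\in\sder_{n'}$ has $j$-th component $u_i(x_{S_1},\dots,x_{S_n})$ for $j\in S_i$, and its other components are zero. We also put $\ell_j(u)=u_j|_{x_j=0}$ and $t=(x_2,x_1)\in\sder_2$.

\begin{Lemma}\label{lem:sder}
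\leavevmode
\begin{enumerate}
\item Cablings are Lie algebra homomorphisms.
\item For $u,v\in\sder_2$ we have $\{u^{1,2},v^{12,3}\}=\{u^{2,3},v^{1,23}\}=0$ and $\{t,u\}=0$.
\item The assignment $t_{ij}\mapsto t^{i,j}$ defines homomorphisms $\mathfrak t_n\to\sder_n$ that commute with cablings.
\item For a Lie polynomial $w$, the image of $w\bigl((t_{ij})_{i\ne j}\bigr)$ is sent by $\ell_j$ to $w\bigl((x_i)_{i\ne j}\bigr)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) holds because a cabling of $u$ acts on the $x_{S_i}$ as $u$ acts on the $x_i$. For (2), the derivation $u^{1,2}$ kills $x_1+x_2$ and $x_3$, and $v^{12,3}$ acts on $L_2$ by $w\mapsto[w,v_1(x_1+x_2,x_3)]$. So every component of the first bracket vanishes, and the second is obtained by relabelling. For $u=(a,b)$ we have $\{t,u\}_1=[a,x+y]-[y,b]+[y,a]=0$, and likewise $\{t,u\}_2=0$.

Tuples on disjoint sets of letters commute, and $t^{12,3}=t^{1,3}+t^{2,3}$. Hence (3) follows from (1) and (2). Finally, the tuples with $u_i\in(x_j)$ for all $i\ne j$ form a subalgebra. By \eqref{eq:bracket}, $\ell_j$ is a homomorphism on it, and $\ell_j(t^{i,j})=x_i$. This gives (4).
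\end{proof}

We use the same symbol for an element of $\mathfrak t_n$ and its image in $\sder_n$.

For $u=(a,b)\in\sder_2^{\ge3}$ define $\varphi_u\in L^{\ge3}$ by
\[
 b=\varphi_u(z,y).
\]
Since $u$ kills $z$ and sends $y$ to $[y,b]$, the map $u\mapsto\varphi_u$ takes \eqref{eq:bracket} to the Ihara bracket. It is injective, because the centralizer of $x$ in $L$ is $\K x$. If $\varphi\in L^{\sym}$, then $u=\mathrm{sd}(\varphi)$ is special and $\varphi_u=\varphi$.

The triples $(u_x,u_y,u_z)\in L^3$ with $[x,u_x]+[y,u_y]+[z,u_z]=0$ form a Lie algebra under the formula \eqref{eq:bracket}. The triples $(w,w,w)$ form an ideal, and $(a,b)\mapsto(a,b,0)$ identifies $\sder_2$ with the quotient. Hence a permutation $\sigma$ of $x,y,z$ acts on $\sder_2$ as a Lie algebra automorphism, by $(\sigma u)_{\sigma s}=\sigma(u_s)$. For $u\in\sder_2^{\ge3}$ we have $(\sigma u)_{\sigma y}-(\sigma u)_{\sigma z}=\varphi_u(\sigma z,\sigma y)$, and one such difference determines an element of $\sder_2^{\ge3}$. Therefore
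\begin{equation}\label{eq:S3}
 \sigma u=u\iff u_{\sigma y}-u_{\sigma z}=\varphi_u(\sigma z,\sigma y),\qquad\text{and}\qquad \varphi_{(y\,z)u}=\varphi_u^*.
\end{equation}

\subsection{The Brunnian ideals}\label{subsec:ideals}
We identify $\ker\pr_4$ with $L_3$ by $x_i=t_{i4}$. Then $\mathfrak t_4=L_3\rtimes\mathfrak t_3$, where $t_{ij}$ acts by $x_i\mapsto[x_i,x_j]$, $x_j\mapsto[x_j,x_i]$ and kills the third letter. We have
\[
 J=(x_3),\qquad I=(x_2)\cap(x_3),\qquad B=(x_1)\cap(x_2)\cap(x_3).
\]
The Lie algebra $J$ is free on the elements $e(w)=\ad(w)x_3$, where $w$ runs over the words in $x_1,x_2$. Thus $\Gamma_mJ$ consists of the Lie polynomials of degree at least $m$ in $x_3$. The part of $e(w)$ that begins with $x_3$ is $x_3S(w)$.

The Lie algebra $\mathfrak t_4$ acts on $A_3$, with $L_3$ acting by left multiplication and $\mathfrak t_3$ by derivations. An element of $L_3$ is recovered by applying it to $1$. Let the depth of a word of $A_3$ be its total degree in $x_2$ and $x_3$. No $t_{ij}$ lowers depth, and $t_{23},t_{24},t_{34}$ raise it. In each of the five terms of $\pt(\varphi)$, the second argument of $\varphi$ is a sum of some of these three elements. Hence $\pt$ does not lower depth.

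\section{\texorpdfstring{$\krv_2$ is equivalent to $\pt^1_{krv}(\varphi)=0$}{The first level}}\label{sec:one}

In this section we show that every solution at the first level comes from a special derivation. The statement is close to the main theorem of \cite{KM}, and antipodes are used for a similar purpose in \cite{Ren2}. We give a direct proof of the form that we need.

Let $\mu:A\to A$ be the reduced coaction. It sends a word to the sum, over all pairs of equal adjacent letters, of the word in which that pair is replaced by a single letter.

\begin{Lemma}[\cite{Kuno,HR}]\label{lem:emergent}
Let $\varphi\in L$ have weight $n\ge3$. Put $b=\varphi(z,y)$ and let $c$ be the coefficient of $yx^{n-1}$ in $b$. Then $\varphi\in\krv^{(1)}$ if and only if
\begin{equation}\label{eq:emergent}
 \mu(b)+d^R_yb=c\bigl((x+y)^{n-1}-y^{n-1}\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
As $t_{12}+t_{13}+t_{23}$ is central in $\mathfrak t_3$, we have $g=b(t_{13},t_{23})$. Applying the defect to $1\in A_3$ gives
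\[
 \pt(\varphi)=b(x_2,x_3)-b(x_1+x_2,x_3)+b(x_1,x_2+x_3)-b(t_{13}+x_1,t_{23}+x_2)\cdot1 .
\]
This lies in $\Gamma_2J$ exactly when its component in $x_3A$ vanishes. The first three terms contribute $x_3\bigl(cy^{n-1}-c(x+y)^{n-1}+d^R_yb\bigr)$. For $w\in A$, the operator $t_{i3}+x_i$ produces $x_3x_iw$ from $x_3w$ and $-x_3x_iw$ from $x_iw$. It produces no other words in $x_3A$. So the last term contributes $x_3\mu(b)$.
\end{proof}

Let $|-|$ be the projection onto cyclic words. Recall from \cite{AT} that $u=(a,b)\in\sder_2$ of weight $n\ge3$ belongs to $\krv_2$ if
\[
 \dv(u):=|x\,d^R_xa+y\,d^R_yb|\ \in\ \K\,|(x+y)^n-x^n-y^n| .
\]

\begin{Th}\label{th:levelone}
The map $u\mapsto\varphi_u$ is an isomorphism of Lie algebras from $(\krv_2)_{\ge3}$ onto $\krv^{(1)}$. Its inverse agrees with $\mathrm{sd}$ on $\krv^{(1)}\cap L^{\sym}$.
\end{Th}

\begin{proof}
Suppose that $b$ satisfies \eqref{eq:emergent}. From $S(b)=-b$ we get $S\mu(b)=\mu(b)$ and $S(d^R_yb)=d^L_yb$. Apply $S$ to \eqref{eq:emergent} and subtract. The result is
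\[
 d^L_yb-d^R_yb=c'\bigl((x+y)^{n-1}-y^{n-1}\bigr),\qquad c'=-\bigl(1+(-1)^n\bigr)c .
\]
The part of $[y,b]$ that begins and ends with $y$ is $y(d^L_yb-d^R_yb)y$. So the words $y^{n-1}xy$ and $y^{n-2}xy^2$ both have coefficient $c'$ in $[y,b]$. On the other hand, the part of $[y,b]$ that is linear in $x$ is a multiple of $\ad_y^nx$, in which these words have coefficients $-n$ and $\binom n2$. Hence $c'=0$. By Lemma~\ref{lem:criterion} there is $a\in L$ with $(a,b)\in\sder_2$.

It remains to show that a special $u=(a,b)$ of weight $n$ satisfies \eqref{eq:emergent} if and only if $u\in\krv_2$. Let $\Rot$ send a cyclic word to the sum of its rotations. We claim that $\mu(N(u))=\Rot(\dv u)$. Both sides are linear in the rotation invariant polynomial $N(u)$, so it suffices to replace $N(u)$ by the sum of the rotations of one word. Each pair of cyclically adjacent equal letters then contributes the contracted cyclic word once to the divergence, and each of its $n$ rotations once to $\mu(N(u))$. This proves the claim. Applying $d_y^R$ gives
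\[
 \mu(b)+d^R_yb=d^R_y\Rot(\dv u).
\]
In weight $n$ the kernel of $d^R_y\Rot$ is spanned by $|x^n|$, which does not occur in $\dv u$. So $u\in\krv_2$ if and only if $\mu(b)+d^R_yb$ is a multiple of $(x+y)^{n-1}-y^{n-1}$. Setting $y=0$ shows that the factor must be $c$.
\end{proof}

\section{Pentagon defect and the Lie algebras of higher level}\label{sec:levels}

In this section we lift the defect to $\sder_3$ and show that each of the relations at level $k$ places this lift in an ideal.

\subsection{Lifting the defect}
Let $u=(a,b)\in\sder_2^{\ge3}$, $\varphi=\varphi_u$ and $g=\varphi(t_{12},t_{23})=b(t_{13},t_{23})$. Put
\[
 u^{\mathrm l}=u^{1,2}+u^{12,3},\qquad u^{\mathrm r}=u^{2,3}+u^{1,23}.
\]
By Lemma~\ref{lem:sder}, both $u\mapsto u^{\mathrm l}$ and $u\mapsto u^{\mathrm r}$ are Lie algebra homomorphisms.

\begin{Def}
The \emph{lifted defect} of $u$ is $P(u)=u^{\mathrm r}-u^{\mathrm l}-g\in\sder_3$.
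\end{Def}

The equation $P(u)=0$ is the one used by Alekseev and Torossian \cite{AT} to embed $\grt_1$ into $\krv_2$.

\begin{Lemma}\label{lem:lift}
Write $P=P(u)=(P_1,P_2,P_3)$.
\begin{enumerate}
\item Every word of $N(P)$ contains all three letters.
\item With the two remaining letters renamed $x,y$ in increasing order,
\[
 \ell_1(P)=-a-\varphi(x,z),\qquad \ell_2(P)=b-a-\varphi(x,y),\qquad \ell_3(P)=0 .
\]
\item We have $\pt(\varphi)=P_3(t_{14},t_{24},t_{34})$.
\item If $\ell_2(P)=0$, then also $\pt(\varphi)=(P_3-P_2)(t_{13},t_{23},t_{34})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Deleting any strand sends both $u^{\mathrm l}$ and $u^{\mathrm r}$ to $u$, and sends $g$ to $0$. This proves (1). The values of $\ell_1,\ell_2,\ell_3$ on $u^{\mathrm r}-u^{\mathrm l}$ are $-a$, $b-a$ and $b$. Their values on $g$ are given by Lemma~\ref{lem:sder}(4), applied to
\[
 g=\varphi(t_{12},-t_{12}-t_{13})=\varphi(t_{12},t_{23})=b(t_{13},t_{23}).
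\]
This proves (2).

For $v\in\sder_3$ put $dv=v^{2,3,4}-v^{12,3,4}+v^{1,23,4}-v^{1,2,34}+v^{1,2,3}$. The element $u^{\mathrm r}-u^{\mathrm l}$ is the cosimplicial coboundary of $u$, so it is killed by $d$. Hence $dP=-\pt(\varphi)$ in $\sder_4$. Since $\ell_3(P)=0$, the definition of cabling gives
\begin{align*}
 \ell_4(dP)&=-P_3(x_1,x_2,x_3),\\
 \ell_3(dP)&=(P_2-P_3)(x_1,x_2,x_4)+P_2(x_2,0,x_4)-P_2(x_1+x_2,0,x_4).
\end{align*}
The defect lies in $\ker\pr_4$ and in $\ker\pr_3$. So it is a Lie polynomial in the $t_{i4}$, and also one in the $t_{i3}$. By Lemma~\ref{lem:sder}(4) these polynomials are $-\ell_4(dP)$ and $-\ell_3(dP)$, which gives (3) and (4).
\end{proof}

\subsection{From one component to all components}
Lemma~\ref{lem:lift}(3) turns the relations at level $k$ into conditions on $P_3$. The next lemma transfers them to $P_1$ and $P_2$.

\begin{Lemma}\label{lem:components}
Let $R$ be one of $B,I,J$ and let $k\ge1$. Let $v\in\sder_3$ be such that every word of $N(v)$ contains $x_3$. If $v_3\in\Gamma_{k+1}R$, then $v_1,v_2\in\Gamma_{k+1}R$.
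\end{Lemma}

\begin{proof}
Let $(x_i)$ be one of the ideals whose intersection is $R$. Every word of $v_3$ contains $x_i$ at least twice. By rotation, so does every word of $N(v)$. Hence $v_1,v_2\in(x_i)$, and therefore $v_1,v_2\in R$.

The Lie algebra $R$ is free by the Shirshov--Witt theorem. Thus $\Gamma_jR/\Gamma_{j+1}R$ embeds into $(R/[R,R])^{\otimes j}$ as an $L_3$-module. The resolution $0\to A_3^{3}\to A_3\to\K\to0$ gives the Magnus embedding
\[
 R/[R,R]=\operatorname{Tor}_1^{A_3}\bigl(U(L_3/R),\K\bigr)\ \subset\ U(L_3/R)^{3}.
\]
Since $R\subset(x_3)$, the Lie algebra $L_2$ embeds into $L_3/R$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L_3/R)$ is then a free module over $U(L_2)=A$. A tensor product of free modules over a Hopf algebra is free. So $\Gamma_jR/\Gamma_{j+1}R$ embeds into a free $A$-module, and in such a module $x_1m_1+x_2m_2=0$ implies $m_1=m_2=0$.

Now suppose that $v_1,v_2\in\Gamma_jR$ with $j\le k$. Then $[x_1,v_1]+[x_2,v_2]=-[x_3,v_3]\in\Gamma_{j+1}R$, and so $v_1,v_2\in\Gamma_{j+1}R$. The lemma follows by induction on $j$.
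\end{proof}

The following computation is that of \cite{AT}, carried out modulo an ideal.

\begin{Lemma}\label{lem:subalgebra}
For every ideal $\mathfrak n$ of $\sder_3$, the space $\{u\in\sder_2^{\ge3}:P(u)\in\mathfrak n\}$ is a Lie subalgebra.
\end{Lemma}

\begin{proof}
Let $u,v$ belong to this space, and let $g_u,g_v$ be the corresponding elements of $\mathfrak t_3$. By Lemma~\ref{lem:sder}, $u^{\mathrm l}$ commutes with $t_{12}$ and $u^{\mathrm r}$ commutes with $t_{23}$. Modulo $\mathfrak n$ we have $u^{\mathrm r}\equiv u^{\mathrm l}+g_u$, so $\{u^{\mathrm l},t_{23}\}\equiv\{t_{23},g_u\}$. It follows that $\{u^{\mathrm l},g_v\}\equiv(D_{\varphi_u}\varphi_v)(t_{12},t_{23})$. Therefore
\[
 \{u,v\}^{\mathrm r}-\{u,v\}^{\mathrm l}\equiv\{u^{\mathrm l},g_v\}-\{v^{\mathrm l},g_u\}+\{g_u,g_v\}\equiv\{\varphi_u,\varphi_v\}(t_{12},t_{23}),
\]
which says that $P(\{u,v\})\in\mathfrak n$.
\end{proof}

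\subsection{A reflection of the pentagon}

\begin{Lemma}\label{lem:reflection}
If $\varphi\in\krv^{(k)}$, then $\varphi^*\in\krv^{(k)}$.
\end{Lemma}

\begin{proof}
We work in the spherical braid Lie algebra $\mathfrak p_5=\mathfrak t_4/\K\sum_{i<j}t_{ij}$, with $t_{i5}=-\sum_{j\le4,\,j\ne i}t_{ij}$. The group $S_5$ acts on it by permuting the indices, and $t_{ij}+t_{ip}+t_{jp}=t_{qs}$ whenever $\{i,j,p,q,s\}=\{1,\dots,5\}$. The projection identifies $J$ with the ideal generated by $t_{34}$. Generators with disjoint indices commute, so the defect becomes
\[
 \pt(\varphi)=\varphi(t_{12},t_{23})+\varphi(t_{45},t_{15})-\varphi(t_{12},t_{15})+\varphi(t_{23},t_{34})-\varphi(t_{45},t_{34}).
\]
The permutation $\rho=(2\,5)(3\,4)$ preserves $J$. With $\delta=\varphi^*-\varphi$ we find
\begin{equation}\label{eq:reflection}
 \rho\,\pt(\varphi)+\pt(\varphi^*)=\delta(t_{23},t_{34})-\delta(t_{45},t_{34}).
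\end{equation}
Deleting strand $2$ maps $\mathfrak p_5$ onto the free Lie algebra on $t_{45},t_{34}$, and it kills $\pt(\varphi^*)$ and $\delta(t_{23},t_{34})$. As $\rho\,\pt(\varphi)\in\Gamma_{k+1}J$, we conclude that $\delta\in\Gamma_{k+1}(y)$. The right side of \eqref{eq:reflection} therefore lies in $\Gamma_{k+1}J$, and so does $\pt(\varphi^*)$.
\end{proof}

\begin{Th}\label{th:levels}
For every $k\ge1$, the spaces $\grt^{(k)}$, $\dmr^{(k)}$ and $\krv^{(k)}$ are Lie algebras. The map $\varphi\mapsto\varphi^*$ is an automorphism of $\krv^{(k)}$ that sends $\dmr^{(k)}$ into $L^{\sym}$. The elements of $\grt^{(k)}$ belong to $L^{\sym}$ and satisfy the two equations in Theorem~\ref{th:intro1}(4).
\end{Th}

\begin{proof}
Let $R$ be one of $B,I,J$. Special derivations preserve each $(x_i)$, hence they preserve $\Gamma_{k+1}R$. So by \eqref{eq:bracket}
\[
 \mathfrak n=\{v\in\sder_3: v_1,v_2,v_3\in\Gamma_{k+1}R\}
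\]
is an ideal. If $\pt(\varphi)\in\Gamma_{k+1}R$, then $\varphi=\varphi_u$ for a unique special $u=(a,b)$, by Theorem~\ref{th:levelone}. By Lemmas~\ref{lem:lift} and~\ref{lem:components},
\begin{equation}\label{eq:equivalence}
 \pt(\varphi_u)\in\Gamma_{k+1}R\iff P(u)\in\mathfrak n .
\end{equation}
Lemma~\ref{lem:subalgebra} gives the first assertion. By \eqref{eq:S3} and Lemma~\ref{lem:reflection}, the involution $\varphi\mapsto\varphi^*$ is an automorphism of $\krv^{(k)}$.

Let $\varphi\in\dmr^{(k)}$. Then $P_2\in(x_2)$ by \eqref{eq:equivalence}, so $\ell_2(P)=0$. By Lemma~\ref{lem:lift}(2) and \eqref{eq:S3}, $u$ is fixed by $(x\,z)$. Hence $(y\,z)u$ is fixed by $(x\,y)$, which means that $(y\,z)u=\mathrm{sd}(\varphi^*)$. Thus $\varphi^*\in L^{\sym}$.

If $\varphi\in\grt^{(k)}$, then also $\ell_1(P)=0$, and $u$ is fixed by the cycle $x\mapsto y\mapsto z\mapsto x$. So $u$ is fixed by all permutations, and \eqref{eq:S3} gives $\varphi(s,s')=u_{s'}-u_s$ for any two distinct $s,s'\in\{x,y,z\}$. This implies the two equations, and also $u=\mathrm{sd}(\varphi)$.
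\end{proof}

\section{The converse problem for the double shuffle relations}\label{sec:converse}

We now estimate how far the elements of $\dmr^{(k)}$ are from satisfying the pentagon equation. Give a word of $A_3$ the \emph{bidegree} $(s,m)$, where $s$ is its depth and $m$ is its degree in $x_3$. Order the bidegrees lexicographically.

Let $\varphi=\varphi_u\in\dmr^{(k)}$ have nonzero defect, and put $P=P(u)$, so that $\pt(\varphi)=P_3$. The \emph{leading term} $f$ of the defect is its nonzero component of smallest bidegree. Let $(s,m)$ be this bidegree, and let $q=s-m$ be the degree of $f$ in $x_2$. We have
\begin{equation}\label{eq:mq}
 m\ge k+1,\qquad q\ge k+2 .
\end{equation}
The first inequality is clear. For the second, every word of $N(P)$ is a rotation of a word of $x_2P_2$, and $P_2\in\Gamma_{k+1}I$ by \eqref{eq:equivalence}.

We identify $e(w_1)\cdots e(w_m)\in U(J)$ with $w_1\otimes\dots\otimes w_m$, so that $f\in A^{\otimes m}$.

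\subsection{Invariance under inner automorphisms}
Since $A$ is a cocommutative Hopf algebra, an $m$-tuple $(w_1,\dots,w_m)$ of elements of the free group $F_m$ defines a linear endomorphism of $A^{\otimes m}$. It is built from the product, coproduct and antipode, and it preserves the total degrees in $x$ and in $y$. On a tensor product $\gamma=(\gamma_1,\dots,\gamma_m)$ of group-like elements of the completion of $A$, it is given by $\gamma\mapsto(w_1(\gamma),\dots,w_m(\gamma))$. Such tensors span a dense subspace, so identities can be checked on them. For $w\in F_m$ put
\[
 U_w(\gamma)=\bigl(w(\gamma)\gamma_1w(\gamma)^{-1},\dots,w(\gamma)\gamma_mw(\gamma)^{-1}\bigr),
\]
and write $U_i$ when $w$ is the $i$-th generator.

\begin{Prop}\label{prop:inner}
The leading term satisfies $U_wf=f$ for every $w\in F_m$.
\end{Prop}

\begin{proof}
We find two symmetries of $f$ and then compose them.

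Let $C$ be the permutation of the words containing $x_3$ given by $wx_3w'\mapsto w'x_3w$, where $w$ does not contain $x_3$. The word $x_3w'x_3w$ is a rotation of $x_3wx_3w'$, so the two have the same coefficient in $N(P)$. Hence $Cf=f$. For group-like $\gamma_i$ we have $e(\gamma_i)=\gamma_ix_3\gamma_i^{-1}$, so $C$ sends $e(\gamma_1)\cdots e(\gamma_m)$ to $\gamma_1^{-1}e(\gamma_2)\cdots e(\gamma_m)x_3\gamma_1$. That is,
\[
 C(\gamma_1,\dots,\gamma_m)=(\gamma_1^{-1}\gamma_2,\dots,\gamma_1^{-1}\gamma_m,\gamma_1^{-1}).
\]

Next let $\omega$ be the automorphism of $\mathfrak t_4$ that exchanges strands $3$ and $4$. It preserves $J$. We saw in the proof of Theorem~\ref{th:levels} that $\ell_2(P)=0$. So parts (3) and (4) of Lemma~\ref{lem:lift} give the identity
\begin{equation}\label{eq:omega}
 P_3=\omega(P_3-P_2)\quad\text{in }J .
\end{equation}
We claim that $\omega(e(w))=e(Sw)$ up to terms of larger bidegree, for every word $w$. For $i=1,2$ write $\ad(t_{i3})=\delta_i'+\delta_i''$. Here the derivation $\delta_i'$ sends $x_3$ to $[x_3,x_i]$, the derivation $\delta_i''$ sends $x_i$ to $[x_i,x_3]$, and each kills the other letters. The bidegrees of $\delta_1'$ and $\delta_2'$ are $(0,0)$ and $(1,0)$, while both $\delta_i''$ have the larger bidegree $(1,1)$. Since $\omega(e(x_iw))=\ad(t_{i3})\,\omega(e(w))$ and $\delta_i'e(w')=-e(w'x_i)$, the claim follows by induction on the length of $w$.

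The smallest bidegree in $N(P)$ is $(s+1,m+1)$, so all bidegrees in $P_2$ are at least $(s,m+1)$. The component of bidegree $(s,m)$ in \eqref{eq:omega} therefore reads $\iota f=f$, where $\iota=S^{\otimes m}$ inverts every $\gamma_i$.

Now
\[
 \iota C\iota(\gamma)=(\gamma_2\gamma_1^{-1},\dots,\gamma_m\gamma_1^{-1},\gamma_1^{-1})=CU_1(\gamma),
\]
so $U_1f=f$. We have $U_wU_{w'}=U_{w'w}$, and $C^{-1}U_wC=U_{w^C}$ with $w^C(\gamma)=w(C\gamma)$. Hence the $w$ with $U_wf=f$ form a subgroup that is stable under $w\mapsto w^C$. It contains $\gamma_1$. If it contains $\gamma_i$ with $i<m$, then it contains $\gamma_1^{-1}\gamma_{i+1}$ and hence $\gamma_{i+1}$. So it is all of $F_m$.
\end{proof}

\subsection{Counting leading terms}
Let $T$ be the derivation of $A$ with $T(x)=1$ and $T(y)=0$. It kills every $y_j$, so it acts on the basis \eqref{eq:basis} by differentiating $x^p$. Let $T_i$ denote $T$ acting on the $i$-th factor of $A^{\otimes m}$.

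\begin{Lemma}\label{lem:nilpotent}
We have $T_i^qf=0$ for $1\le i\le m$.
\end{Lemma}

\begin{proof}
A group-like element is an eigenvector of $T$. The eigenvalue is its coefficient of $x$, which is unchanged by conjugation. Hence $T_i$ commutes with $U_i$.

Consider the elements of $A^{\otimes m}$ of total degree $q$ in $y$ that are fixed by $U_i$. Let $V_j$ be the space of those whose $i$-th factor has degree at most $j$ in $y$. Since $f\in[I,I]$, every monomial of $f$ has at least two factors containing $y$. Thus $f\in V_{q-1}$. As $V_{-1}=0$, it suffices to prove that $T_iV_j\subset V_{j-1}$ for $0\le j<q$.

Write the $i$-th factor first. Then
\[
 U_i(\alpha\otimes\beta)=\sum\alpha_{(1)}\otimes\ad(\alpha_{(2)})\beta\qquad(\alpha\in A,\ \beta\in A^{\otimes(m-1)}),
\]
where $\ad$ is the diagonal adjoint action. This does not raise the degree of the first factor in $y$. The part that preserves this degree is obtained by setting $y=0$ in $\alpha_{(2)}$, and it equals $\exp(T\otimes\ad_x)$.

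Let $h\in V_j$, and let $h_j$ be its component whose first factor has degree exactly $j$ in $y$. Then $h_j$ is fixed by $\exp(T\otimes\ad_x)$. Since $T$ is locally nilpotent, $(T\otimes\ad_x)h_j=0$. The remaining factors of $h_j$ have total degree $q-j>0$ in $y$. In the basis \eqref{eq:basis}, $\ad_x$ acts on them as multiplication by the sum of $q-j$ polynomial variables, which is injective. Hence $T_ih_j=0$, that is, $T_ih\in V_{j-1}$.
\end{proof}

\begin{Th}\label{th:converse}
The space $\pt(\dmr^{(k)}_n)$, taken modulo terms of depth greater than $r$, has dimension at most
\[
 \sum_{\substack{m\ge k+1,\ q\ge k+2\\ m+q\le r}}\binom{m+q-1}{m-1}\,q^m\,n^{q-1}.
\]
This is zero for $r\le2k+2$, and it is $O(n^{r-k-2})$ for fixed $r$.
\end{Th}

\begin{proof}
Filter this space by bidegree. The graded piece of bidegree $(m+q,m)$ consists of zero and the leading terms of that bidegree. By \eqref{eq:mq}, only the pairs $(m,q)$ in the sum occur. By Lemma~\ref{lem:nilpotent}, a leading term is a linear combination of tensor products of $m$ basis elements \eqref{eq:basis} in which every exponent $p$ is less than $q$.

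We count these tensors. There are $\binom{m+q-1}{m-1}$ ways to distribute the $q$ letters $y_j$ among the $m$ factors, and $q^m$ choices of the exponents $p$. The $q$ indices $j$ are less than $n$, and their sum is then determined by the weight. This leaves at most $n^{q-1}$ choices. Finally, $q-1\le r-k-2$.
\end{proof}

\subsection{The relative dimension}
To compare this bound with $\dim\mathcal D_{n,r}$ we need a lower bound for $\grt_1$. Let $G_{n,r}$ be the space of components of depth $r$ of those elements of $(\grt_1)_n$ that have no terms of smaller depth. Drinfeld \cite{Drinfeld} proved that $y_{n-1}\in G_{n,1}$ for every odd $n\ge3$.

\begin{Lemma}\label{lem:lower}
For every $r\ge1$ there is $c_r>0$ such that $\dim G_{n,r}\ge c_rn^{r-1}$ for all large $n\equiv r\pmod2$.
\end{Lemma}

\begin{proof}
The case $r=1$ is Drinfeld's result. Let $r\ge2$ and $\nu=\lfloor n/(r+2)\rfloor$. The Ihara bracket is homogeneous for depth, so there is a linear map
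\begin{equation}\label{eq:brackets}
 \bigoplus_{\substack{3\le l\le\nu\\ l\equiv r-1\ (2)}}G_{l,r-1}\longrightarrow G_{n,r},\qquad(h_l)\longmapsto\sum_l\{y_{n-1-l},h_l\}.
\end{equation}
By induction on $r$, it suffices to prove that this map is injective.

Put $\xi_0=\xi_1+\dots+\xi_r$. From $D_\alpha(y_j)=\ad_x^j[y_0,\alpha]$ we obtain, for $h$ of depth $r-1$,
\begin{align*}
 \{y_j,h\}={}&(\xi_1^j-\xi_0^j)\,h(\xi_2,\dots,\xi_r)+(\xi_0^j-\xi_r^j)\,h(\xi_1,\dots,\xi_{r-1})\\
 &+\sum_{i=1}^{r-1}(\xi_{i+1}^j-\xi_i^j)\,h(\xi_1,\dots,\xi_i+\xi_{i+1},\dots,\xi_r).
\end{align*}
Put $E=n-1-\nu$, so that $E\ge r\nu$. An element of the kernel of \eqref{eq:brackets} gives a relation $\sum_{i=0}^r\xi_i^EH_i=0$ in which $\deg H_i<\nu$ and
\[
 \xi_1^EH_1=\sum_l\xi_1^{\,n-1-l}\bigl(h_l(\xi_2,\dots,\xi_r)-h_l(\xi_1+\xi_2,\xi_3,\dots,\xi_r)\bigr).
\]
For each $i\ne1$ choose a directional derivative $\partial_i$ with $\partial_i\xi_i=0$ and $\partial_i\xi_1\ne0$. The operator $\prod_{i\ne1}\partial_i^{\nu}$ kills every term of the relation with $i\ne1$. Each of its $r\nu\le E$ factors lowers a positive order of vanishing along $\xi_1=0$ by exactly one. Hence $H_1=0$.

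Suppose that some $h_l$ is nonzero, and take the largest such $l$. The coefficient of $\xi_1^{\,n-l}$ shows that $h_l$ is independent of its first variable. So every word of $h_l$, as a Lie polynomial in the $y_j$, begins with $y_0$. But each letter occurring in a Lie polynomial is the first letter of one of its words. Indeed, the linearization in that letter has the form $\ad(w)\epsilon$ with $w\ne0$, and this contains $\epsilon S(w)$. Thus $h_l\in\K y_0$, which is impossible in weight $l\ge3$.
\end{proof}

\begin{Cor}\label{cor:density}
Fix $r\ge2$. As $n\to\infty$,
\[
 \frac{\dim\mathcal E_{n,r}}{\dim\mathcal D_{n,r}}=
 \begin{cases}1-O(n^{-2})&\text{if }n\equiv r\pmod 2,\\ 1-O(n^{-1})&\text{otherwise.}\end{cases}
\]
\end{Cor}

\begin{proof}
By \eqref{eq:ren} and Theorem~\ref{th:converse} with $k=1$, the codimension of $\mathcal E_{n,r}$ in $\mathcal D_{n,r}$ is $O(n^{r-3})$. The space $\mathcal E_{n,r}$ contains the image of $(\grt_1)_n$, so its dimension is at least $\dim G_{n,r}+\dim G_{n,r-1}$. Now apply Lemma~\ref{lem:lower}.
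\end{proof}

\end{document}
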